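\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}

\newcommand{\bfpar}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\itpar}[1]{\medskip\noindent\textit{#1}}
\newcommand{\MCut}{\ensuremath{\textnormal{\textsc{ConTreeMCut}}_{\max}}}
\newcommand{\MwCut}{\ensuremath{\textnormal{\textsc{ConTreeMwCut}}_{\max}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\opt}{\mathrm{opt}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ch}{ch}

\title{A Greedy Algorithm for Connected Multicuts of Weighted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
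A \emph{connected multicut} splits an edge-weighted tree into subtrees so that
every subtree holds a terminal and no subtree holds two conflicting terminals.
Its min-max cost is the largest boundary weight of a subtree. Atalig, Chrobak,
Kolman, Mathieu and Tiwary recently proved that the minimum cost can be
approximated within a factor of $2+\epsilon$, and within a factor of $2$ for
unit weights.

We give a short, self-contained proof of their theorem. It replaces their
threshold dynamic program, contractions and binary search with one greedy rule:
among the vertices that are still allowed to be the top of a subtree, discard
the most expensive one. The proof gives a little more, namely ratio $2$ for all
weights, in strongly polynomial time. The same rule also yields a short proof of
their $O(n^2)$ bound for the exact solution of the multiway-cut case.
\end{abstract}


\section{Introduction}
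\label{sec:intro}

Let $T=(V,E,\omega)$ be a tree with $n$ vertices and non-negative edge weights,
and let $\calC=(\Gamma,\calF)$ be a simple graph on a non-empty set
$\Gamma\subseteq V$. The vertices of $\calC$ are called \emph{terminals} and its
edges are called \emph{conflicts}. A \emph{connected multicut} divides $V$ into
\emph{components}, each of which
\begin{center}
(i) is connected in $T$, \quad (ii) contains a terminal, \quad
(iii) contains both ends of no conflict.
\end{center}
If every two terminals conflict, one speaks of a connected \emph{multiway cut}.

\itpar{Min-sum cost.}
The classical objective is the total weight of the cut edges. Garg, Vazirani and
Yannakakis~\cite{GVY} gave a primal-dual $2$-approximation for it, and showed
that already on stars the problem contains \textsc{VertexCover}.

\itpar{Min-max cost.}
In the problem \MCut, each component is charged the weight of the edges that
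leave it, and the largest charge is to be minimized. Svitkina and
Tardos~\cite{ST} introduced this objective for multiway cuts, and Kolman and
Tiwary~\cite{KT} studied it for connected multiway cuts. For arbitrary conflict
graphs, Atalig, Chrobak, Kolman, Mathieu and Tiwary~\cite[Theorem~1]{ACKMT}
proved that \MCut\ has (a)~a polynomial-time $(2+\epsilon)$-approximation for
every fixed $\epsilon>0$, and (b)~a polynomial-time $2$-approximation on
unweighted trees.

Theirs is the only proof of this theorem that we know of. It first approximates
a single component, called a \emph{local cut}. Reductions that contract the tree
and modify the conflict graph then force a local cut to contain a terminal and
to leave prescribed edges uncut. Next, for a guessed threshold $L$, a dynamic
program on a normal form of $T$ builds approximate multicuts of the rooted
subtrees, with an invariant relating them to exact ones. Finally, $L$ is located
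by a binary search, which is initialized with another approximation algorithm.

\bfpar{Our results.}
In Section~\ref{sec:approx} we prove the following theorem, which contains both
(a) and~(b).

\begin{theorem}\label{thm:main}
\MCut\ with arbitrary non-negative real weights has a deterministic, strongly
polynomial $2$-approximation algorithm.
\end{theorem}

The idea is to search not for the partition but for a set $H$ of vertices that
may serve as tops of components. Each $v\in H$ is priced separately, by the cost
of a single component that has $v$ as its top and is cut only just above
vertices of $H$. Shrinking $H$ can only raise the optimal prices, so a good set
$H$ is found by repeatedly deleting the most expensive vertex. The analysis
looks at just one deletion. It needs no threshold, no invariant on solutions of
subtrees, no binary search and no initial approximation, and the input tree is
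never transformed.

Two ingredients are borrowed. Our subroutine for one component
(Lemma~\ref{lem:local}) is the vertex cover algorithm of Bar-Yehuda and
Even~\cite{BE81,BE85}. Its use for local cuts, in primal-dual form, is due to
Atalig et al.~\cite[Appendix~E]{ACKMT}, and so are the ideas of guessing a
terminal and of restricting the edges that may be cut. We only build these two
constraints into the subroutine, so that their reductions are not needed.
Greedy deletion is also an old technique; see the references below. Our
contribution is the observation that it applies to \MCut\ and replaces all the
rest of the proof (Lemma~\ref{lem:greedy}).

The gain is mainly in simplicity. For integer weights, an exact binary search
in~\cite{ACKMT} would also give ratio $2$, in weakly polynomial time, and for
unit weights the algorithm in~\cite[Appendix~A]{ACKMT} is much faster than ours.

The greedy rule loses nothing in the ratio, so it also gives exact algorithms.
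In Section~\ref{sec:multiway} we illustrate this on \MwCut, the special case in
which $\calC$ is a clique.

\begin{theorem}[real-weight part of {\cite[Theorem~3]{ACKMT}}]\label{thm:multiway}
An optimal solution of \MwCut\ with real weights can be found in time $O(n^2)$.
\end{theorem}

The original proof runs a dynamic program on step functions of the threshold and
bounds the number of their breakpoints. Ours stores two numbers per vertex. The
other results of~\cite{ACKMT} are not revisited here.

\bfpar{Other related work.}
Deleting a worst element until nothing is left, and keeping the best stage, is
how Matula and Beck~\cite{MB} compute the degeneracy of a graph. General forms
of this method appear in Mullat's theory of monotone systems~\cite{Mullat} and
in Eppstein's bottleneck subset problems~\cite{Eppstein}. Our analysis is the
usual one for that method, carried out with approximate values. A different
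greedy method for min-max partitions of vertex-weighted trees is the shifting
algorithm of Becker, Schach and Perl~\cite{BSP}.

Like the min-sum problem, \MCut\ contains \textsc{VertexCover}. So no constant
ratio below $2$ is achievable, assuming the Unique Games Conjecture and
$\mathrm{P}\ne\mathrm{NP}$~\cite{KR}. For min-max connected multiway cuts of
general graphs, Atalig, Chrobak, Kolman and Tiwary~\cite{ACKT} gave a randomized
$\tilde O(\sqrt{|\Gamma|})$-approximation.


\section{Preliminaries}
\label{sec:prelim}

For $X\subseteq V$, let $\partial X$ be the set of tree edges between $X$ and
$V\setminus X$. The \emph{cost} of $X$ is $\omega(\partial X)$, and the cost of
a connected multicut is the largest cost of its components. A connected multicut
always exists: start with the terminals as singletons, and repeatedly add an
unassigned vertex to the component of an assigned neighbor. We write $\opt$ for
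the minimum cost.

Root $T$ at any vertex $r$. Let $\ch(v)$ be the set of children of $v$, and let
$T_v$ be the subtree formed by $v$ and its descendants, identified with its
vertex set. For $s\in T_v$, let $P_{vs}$ be the set of vertices on the path from
$v$ to $s$, both ends included. It is convenient to move the weights to the
vertices: $\omega(v)$ is the weight of the edge from $v$ to its parent, and
$\omega(r)=0$. A weight function applied to a set means the sum over that set.

\bfpar{Tops and exits.}
The \emph{top} of a non-empty connected set $X\subseteq V$ is its vertex nearest
to $r$; every other vertex of $X$ has its parent in $X$. An \emph{exit} of $X$
is a vertex outside $X$ whose parent is in $X$, and $\ex(X)$ is the set of
exits. If $X$ has top $v$, then $X$ and $\ex(X)$ lie in $T_v$, and
\begin{equation}\label{eq:cost}
\omega(\partial X)\;=\;\omega(v)+\omega(\ex(X)).
\end{equation}

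\begin{observation}\label{obs:exit}
Let $X$ be a connected set with top $v$, and let $s\in T_v$. Then $P_{vs}$
contains no exit of $X$ if $s\in X$, and exactly one if $s\notin X$.
Equivalently, $T_v$ is the disjoint union of $X$ and the subtrees $T_u$ for
$u\in\ex(X)$.
\end{observation}

\begin{proof}
The set $X$ meets the path in an initial segment. A vertex of the path is an
exit exactly when it is the first one after this segment.
\end{proof}


\section{Algorithm for \MCut}
\label{sec:approx}

This section proves Theorem~\ref{thm:main}. Section~\ref{sec:local} shows how to
find one component, and Section~\ref{sec:greedy} gives the greedy algorithm.

\itpar{Intuitions.}
One would like to carve out a cheap component at the root and then recurse at
its exits. This can go wrong because some exit may be the top of expensive
components only, or of none at all. So we keep a set $H$ of permitted tops and
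delete its most expensive member. If the optimal multicut does not use that
vertex as a top, the deletion is harmless. The first time it does, the most
expensive member of $H$ is already cheap, and then so are all the others.


\subsection{Computing Local Cuts}
\label{sec:local}

Let $H\subseteq V$ and $v\in V$. An \emph{$H$-cut for $v$} is a set $X$ with
properties (i)--(iii) whose top is $v$ and whose exits all lie in $H$. For
$\rho\ge1$, a \emph{$\rho$-oracle} is a procedure that, given $H$ and $v$,
returns an $H$-cut for $v$ of cost at most $\rho$ times the minimum, or
correctly reports that there is no $H$-cut for $v$.

\begin{lemma}\label{lem:local}
There is a $2$-oracle with running time $O(n|\Gamma|(|\calF|+1))$.
\end{lemma}

\begin{proof}
We make one trial for each terminal $t\in T_v$. Let
$K=(H\cap T_v)\setminus P_{vt}$, and give each $u\in K$ the residual weight
$z(u)=\omega(u)$. For each conflict $ss'$ with both ends in $T_v$, in any order,
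perform the following step.
\begin{quote}
Let $Q=K\cap(P_{vs}\cup P_{vs'})$. If $Q=\emptyset$, the trial fails. Otherwise,
subtract $\delta=\min_{u\in Q}z(u)$ from the residual weight of every vertex
of $Q$.
\end{quote}
After the last step, remove from $T_v$ all $u\in K$ with $z(u)=0$. The result of
the trial is the connected component $X$ of $v$ in what remains. A trial takes
time $O(n(|\calF|+1))$. The oracle returns the cheapest result, and reports that
there is no $H$-cut if no trial has a result.

Every result $X$ is an $H$-cut for $v$. Indeed, $X$ contains $P_{vt}$ and hence
the terminal $t$. Its exits are removed vertices, so they lie in $H$. The step
for a conflict $ss'$ leaves a vertex of $P_{vs}\cup P_{vs'}$ with residual
weight $0$ for good, so $s$ and $s'$ are not both in $X$.

Now let $Y$ be any $H$-cut for $v$, and consider the trial for a terminal
$t\in Y$. Since $P_{vt}\subseteq Y$, we have $\ex(Y)\subseteq K$. Each conflict
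has an end outside $Y$, so by Observation~\ref{obs:exit} each set $Q$ contains
\emph{at least one} exit of $Y$. In particular, the trial has a result $X$. By
the same observation, each $Q$ contains \emph{at most two} exits of $X$. Thus a
step lowers $z(\ex(Y))$ by at least $\delta$, and $z(\ex(X))$ by at most
$2\delta$. At the end $z(\ex(X))=0$ and $z(\ex(Y))\ge0$. Summing over the steps,
\[
\omega(\ex(X))\;\le\;2\sum\delta\;\le\;2\,\omega(\ex(Y)),
\]
and~\eqref{eq:cost} gives $\omega(\partial X)\le2\,\omega(\partial Y)$.
\end{proof}


\subsection{Main Algorithm}
\label{sec:greedy}

The greedy algorithm is Algorithm~\ref{alg:greedy}. An iteration of its loop is
a \emph{round}, and the \emph{price} of a round is the value $c_v$ of the vertex
that it deletes.

\begin{algorithm}[ht]
\caption{Greedy deletion.}\label{alg:greedy}
\begin{algorithmic}[1]
\State $H\gets V$
\While{$r\in H$}
  \For{each $v\in H$}
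    \State ask the oracle for an $H$-cut $X_v$ for $v$
    \State $c_v\gets\omega(\partial X_v)$, or $c_v\gets\infty$ if there is none
  \EndFor
  \State delete from $H$ a vertex $v$ with the largest $c_v$
\EndWhile
\State take the sets $X_v$ from a round with the smallest price
\State \Return $\calM_r$, where, recursively,
       $\calM_v=\{X_v\}\cup\bigcup_{u\in\ex(X_v)}\calM_u$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
With a $\rho$-oracle, Algorithm~\ref{alg:greedy} returns a connected multicut of
cost at most $\rho\cdot\opt$.
\end{lemma}

\begin{proof}
Fix an optimal multicut, and let $H^*$ be the set of tops of its components.
Since $r\in H^*$ and $r$ is eventually deleted, there is a first round that
deletes a vertex $v\in H^*$. At the start of this round $H^*\subseteq H$. Let
$Y$ be the optimal component with top $v$. Each exit of $Y$ is the top of
another optimal component, so $Y$ is an $H$-cut for $v$. Hence the price of this
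round is
\[
c_v\;\le\;\rho\cdot\omega(\partial Y)\;\le\;\rho\cdot\opt .
\]

The round chosen by the algorithm therefore has price at most $\rho\cdot\opt$.
So, with $H$ as at the start of the chosen round, \emph{every} $v\in H$ has an
$H$-cut $X_v$ of cost at most $\rho\cdot\opt$. The root and all exits of these
sets lie in $H$, so the recursion for $\calM_r$ is well defined. By
Observation~\ref{obs:exit} and induction, $\calM_v$ is a partition of $T_v$ for
each $v\in H$. Thus $\calM_r$ partitions $V$ into sets that satisfy (i)--(iii)
and cost at most $\rho\cdot\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:greedy} with the oracle of Lemma~\ref{lem:local}. By
Lemma~\ref{lem:greedy} the ratio is $2$. There are at most $n$ rounds, each with
at most $n$ oracle calls, so the running time is $O(n^3|\Gamma|(|\calF|+1))$.
Weights are only added, subtracted and compared. If they are integers (rational
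weights can be scaled), every finite weight computed is an integer between $0$
and $\omega(E)$. So the algorithm is strongly polynomial.
\end{proof}


\section{Exact Algorithm for \MwCut}
\label{sec:multiway}

When $\calC$ is a clique, conditions (ii) and (iii) say that a component has
exactly one terminal. Cheapest $H$-cuts can then be computed exactly, for all
vertices in one pass.

\begin{proof}[Proof of Theorem~\ref{thm:multiway}]
Fix $H$. For $i\in\{0,1\}$, let $D^i_v$ be the minimum of $\omega(\ex(X))$ over
the connected sets $X$ with top $v$, all exits in $H$, and exactly $i$
terminals. (An empty minimum is $\infty$.) By~\eqref{eq:cost}, the cheapest
$H$-cut for $v$ has cost $c_v=\omega(v)+D^1_v$.

Such a set $X$ is obtained by choosing, for each child $u$ of $v$, either to
make $u$ an exit, which requires $u\in H$, or to include a connected set with
top $u$ and all exits in $H$. The cheapest choice that adds one terminal
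contributes $D^1_u$. The cheapest one that adds no terminal contributes
$A_u=\min\{D^0_u,\omega(u)\}$ if $u\in H$, and $A_u=D^0_u$ otherwise. Therefore
\begin{align*}
D^0_v&=\infty, &
D^1_v&=\sum_{u\in\ch(v)}A_u &&\text{if } v\in\Gamma,\\
D^0_v&=\sum_{u\in\ch(v)}A_u, &
D^1_v&=\min_{u\in\ch(v)}\Big(D^1_u+\sum_{w\in\ch(v)\setminus\{u\}}A_w\Big)
&&\text{if } v\notin\Gamma .
\end{align*}
With prefix and suffix sums of the values $A_u$, these formulas take time
$O(1+|\ch(v)|)$ at $v$. So all values $c_v$ of a round of
Algorithm~\ref{alg:greedy} are found bottom-up in time $O(n)$, and all rounds
together take time $O(n^2)$. The sets $X_v$ are needed only for the chosen
round, and each is recovered by backtracking in time $O(n)$. By
Lemma~\ref{lem:greedy} with $\rho=1$, the output is optimal.
\end{proof}


\end{document}
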